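\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\F{\mathbb{F}}\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}\def\cK{\mathcal{K}}\def\cC{\mathcal{C}}
\def\uA{\underline{A}}\def\uC{\underline{C}}\def\uE{\underline{E}}
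\def\uI{\underline{I}}\def\uJ{\underline{J}}\def\uk{\underline{k}}
\def\uM{\underline{M}}\def\uN{\underline{N}}\def\uP{\underline{P}}
\def\uQ{\underline{Q}}\def\uR{\underline{R}}\def\uS{\underline{S}}
\def\uF{\underline{\mathbb{F}}}\def\upi{\underline{\pi}}
\def\uHH{\underline{\operatorname{HH}}}\def\uTor{\underline{\operatorname{Tor}}}
\def\gen{\mathrm{gen}}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Hochschild--Kostant--Rosenberg theorem for Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tambara functors are the commutative rings of equivariant algebra, and their Hochschild homology takes values in Mackey functors. We prove a Hochschild--Kostant--Rosenberg theorem for them. For every finite group, the Hochschild homology of a smooth algebra over an arbitrary Tambara functor is an exterior algebra on its K\"ahler differentials, formed in the sense of genuine modules. No flatness is assumed. The same holds for incomplete Tambara functors that are smooth over the Burnside functor, and we compute the Hochschild homology of all finitely generated free incomplete Tambara functors. Over a general base the norms cannot be omitted: we construct a smooth Green functor that has no differentials but has Hochschild homology in degree three.
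\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg (HKR) theorem \cite{HKR62} identifies the Hochschild homology of a smooth commutative $k$-algebra $R$ with its differential forms:
\[
\HH_*(R/k)\cong \Lambda^*_R\,\Omega^1_{R/k}.
\]
It is the starting point for most computations of Hochschild homology, and the link between that theory and de Rham cohomology.

In equivariant algebra, the corresponding question concerns the cyclic nerve of an incomplete Tambara functor. Mehrle, Quigley, and Stahlhauer \cite{MQS24a,MQS24b} studied its homology with a conjectural HKR theorem in view. They identified $\uHH_1$ with the naive K\"ahler differentials $\Omega^1$, and made computations for flat free algebras over $C_p$ and $C_9$. At the end of \cite[\S4]{MQS24a} they pose two problems. One is to define exterior algebras of genuine modules, with norms of one-forms appearing in higher degrees, and to prove an HKR theorem for them. The other is to find an HKR theorem for Hill's genuine differentials $\Omega^{1,G}$ \cite{Hil17}.

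The usual proof is not available. Free algebras are almost never flat \cite{HMQ21}, and $\uTor$ over them can be nonzero in infinitely many degrees \cite{MQS24b}. Beyond degree one and free algebras, the closest result we know is Richter's vanishing theorem for flat separable algebras \cite[\S4]{Ric26}. For $G=C_2$, Hornbostel--Park \cite{HP} and Yang \cite{Yan25} construct HKR filtrations on Real Hochschild homology. That theory, like the twisted theory of \cite{BGHL19}, uses a circle with nontrivial action and differs from the one considered here.

In this paper, we solve both problems for all finite groups.

\subsection{Results}
We call an algebra \emph{smooth} if it is finitely presented and maps out of it lift along square-zero extensions. Every finitely generated free algebra is smooth, whether or not it is flat. In Definition~\ref{def:Lambda} we construct the exterior algebra $\Lambda^*_{\uR}\uM$ of a genuine $\uR$-module $\uM$. It is the graded algebra freely generated by $\uM$ in degree one under all natural operations, and it is the usual exterior algebra when $G$ is trivial.

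\begin{maintheorem}[Theorem~\ref{thm:HKR}]\label{thmA}
Let $G$ be a finite group, $\cO$ an indexing category, and $\uk\to\uR$ a smooth map of $\cO$-Tambara functors. Assume that either
\begin{enumerate}[(a)]
\item $\cO$ is complete, so that $\uk$ is an arbitrary Tambara functor; or
\item $\uk$ is smooth over the Burnside functor $\uA$, for instance $\uk=\uA$.
\end{enumerate}
Then there is a natural isomorphism of graded $\uR$-algebras
\[
\Lambda^*_{\uR}\,\Omega^1_{\uR/\uk}\xrightarrow{\ \cong\ }\uHH_*(\uR/\uk).
\]
\end{maintheorem}

Hill's differentials govern the Hochschild complex itself. More generally, they govern the equivariant Loday constructions $\uR\otimes X$ of Lindenstrauss, Richter, and Zou \cite{LRZ25}; the cyclic nerve is the case $X=S^1$. Below, $\Sym_{\uR}$ is the free $\cO$-Tambara algebra on a module.

\begin{maintheorem}[Theorem~\ref{thm:chain}]\label{thmB}
Under the hypotheses of Theorem~\ref{thmA}, the module $\Omega^{1,G}_{\uR/\uk}$ is finitely generated and projective. For every degreewise finite simplicial $G$-set $X$ with one vertex, there is a weak equivalence of simplicial $\cO$-Tambara functors
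\[
\Sym_{\uR}\bigl(\Omega^{1,G}_{\uR/\uk}\wedge X\bigr)\xrightarrow{\ \simeq\ }\uR\otimes X .
\]
\end{maintheorem}

The exterior algebra is computed by the homology of tori. For a finite $G$-set $T$ and $K\le G$, let $\Gamma_K$ be the finite set of isomorphism classes of $\cO$-admissible $K$-orbits over $T$. Write $\T$ for the circle.

\begin{maintheorem}[Theorem~\ref{thm:free}]\label{thmC}
For all $G$, $\cO$, $T$, and $H\le G$,
\[
\uHH_n(\uA[x_T]/\uA)(G/H)\cong\bigoplus_{(K)}\ \bigoplus_{[b]\in\N^{\Gamma_K}/W_H(K)}H_n\bigl(\T^{\Gamma_K}/W_H(K)_b;\Z\bigr),
\]
where $K$ runs over the conjugacy classes of subgroups of $H$, and $W_H(K)_b$ is the stabilizer of $b$ in the Weyl group. Moreover, every smooth $\uA$-algebra has Hochschild homology in only finitely many degrees.
\end{maintheorem}

Some restriction on the base is necessary when norms are missing.

\begin{maintheorem}[Theorem~\ref{thm:counter}]\label{thmD}
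For $G=C_p\times C_p$, there is a smooth Green functor $\uR$ over the constant Green functor $\uF_p$ with $\Omega^1_{\uR/\uF_p}=0$ and $\uHH_3(\uR/\uF_p)\neq0$.
\end{maintheorem}

Our proof uses no resolutions. We first identify the formal neighborhood of the diagonal with that of the zero section of the tangent bundle, and then show that Loday constructions depend only on formal neighborhoods. This point of view is familiar nonequivariantly; see \cite{BZN12}, and \cite{Pir00} for Loday constructions of smooth algebras. The second step is an analogue of Quillen's convergence theorem \cite[Theorem 8.8]{Qui70}. Quillen's argument uses flatness and Koszul complexes, which we replace by finiteness properties of Rees algebras. This is the step that fails in Theorem~\ref{thmD}.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:smooth}, we define smooth algebras and describe their formal neighborhoods. In Section~\ref{sec:convergence}, we prove the convergence theorem. In Section~\ref{sec:HKR}, we construct exterior algebras and prove Theorems~\ref{thmA} and~\ref{thmB}. Sections~\ref{sec:free} and~\ref{sec:counter} contain the computations and the counterexample.

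\section{Background}\label{sec:background}

Fix a finite group $G$ and an indexing category $\cO$. We follow the notation of \cite[\S2]{MQS24a}, where the basic definitions can be found.

\subsection{Incomplete Tambara functors}
An $\cO$-Tambara functor \cite{Tam93,BH18} has a restriction $\res_f$ and a transfer $\tr_f$ for each map $f$ of finite $G$-sets, and a norm $\nm_f$ for each $f\in\cO$. The category $\cO$ contains all injections and fold maps. The complete indexing category $\cO^\top$ gives Tambara functors, and $\cO^\bot$ gives Green functors. Restrictions commute with transfers and norms by the pullback formulas. The \emph{exponential formula} has the form $\nm_f\tr_h=\tr_{h'}\nm_{f'}\res_{q}$, where $f'$ is a pullback of $f$.

A \emph{$\uk$-algebra} is an $\cO$-Tambara functor under $\uk$, and a \emph{$\uk$-module} is a module over the underlying Green functor. Limits and filtered colimits of algebras are computed levelwise, and pushouts are relative box products \cite{Str12,BH19}. If $\uS$ is a $\uk$-algebra and $X$ is a finite $G$-set, then $\uS(X\times-)$ is a $\uk$-algebra \cite[\S6]{BH18}. We write $\uk[x_T]$ and $\uk\{T\}$ for the free algebra and the free module on a generator at level $T$.

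An \emph{ideal} is a submodule closed under norms along surjective maps in $\cO$. The power $\uI^n$ of an ideal consists of the elements $\tr_h(a_1\cdots a_n)$ with all $a_i$ in $\uI$. It is an ideal by the exponential formula. An algebra is \emph{finitely presented} if it has the form $\uk[x_T]/(f)$ with $f\in\uk[x_T](U)$, for finite $G$-sets $T$ and $U$.

\subsection{Geometric fixed points and free algebras}
For a Mackey functor $\uM$ and $K\le G$, let $\Phi^K\uM$ be the quotient of $\uM(G/K)$ by the transfers from proper subgroups of $K$. The functor $\Phi^K$ is right exact and takes box products to tensor products.

Fix $H\le G$, and list representatives $K_1,\dots,K_r=H$ of the conjugacy classes of subgroups of $H$ so that their orders do not decrease. As in \cite{The88}, we filter $\uM(G/H)$ by the subgroups $F_j\uM=\sum_{i\le j}\tr_{K_i}^H\uM(G/K_i)$. The transfer induces natural surjections
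\begin{equation}\label{eq:theta}
\theta_j\colon(\Phi^{K_j}\uM)_{W_H(K_j)}\longrightarrow F_j\uM/F_{j-1}\uM .
\end{equation}

For a finite $G$-set $T$, let $\Gamma_K=\Gamma_K(T)$ be the set of $K$-conjugacy classes of pairs $(L,t)$, where $L\le K$, the map $G/L\to G/K$ lies in $\cO$, and $t\in T^L$. Such a pair determines an element $\nm_L^K(x_t)$ of $\uA[x_T](G/K)$. The monomials in these elements form the monoid $M_K=\N^{\Gamma_K}$. Decomposing a polynomial of $G$-sets into orbits shows that the transfers of monomials form a basis of $\uA[x_T](G/H)$ (compare \cite{Nak11}):
\begin{equation}\label{eq:free}
\uA[x_T](G/H)=\bigoplus_{j}\Z[M_{K_j}/W_H(K_j)],\qquad \Phi^K\uA[x_T]=\Z[M_K].
\end{equation}
In particular, $\Phi^K\uA[x_T]$ is a polynomial ring in finitely many variables, and every $\theta_j$ is an isomorphism for $\uA[x_T]$.

\subsection{Genuine modules and K\"ahler differentials}
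An augmented $\uR$-algebra splits as $\uE=\uR\oplus\uI$. The letter $\uI$ will denote the augmentation ideal of whichever augmented algebra is under discussion. We augment $\uR[y_T]$ by $y\mapsto0$.

A \emph{genuine $\uR$-module} is the augmentation ideal of an augmented algebra with $\uI^2=0$, and morphisms of genuine modules are maps of augmented algebras \cite[\S14]{Str12}, \cite[\S4]{MQS24a}. The norms on $\uI$ need not vanish. For any $\uE$, the quotient $\uI/\uI^2$ is a genuine module. For $\uE=\uR[y_T]$ it is the free genuine module $\uR\{y_T^\gen\}$.

Let $\uR$ be a $\uk$-algebra. Regard $\uR\boxtimes_{\uk}\uR$ as an augmented $\uR$-algebra through its left factor and its multiplication. The naive and genuine K\"ahler differentials are
\[
\Omega^1_{\uR/\uk}=\uI/\uI^2,\qquad\Omega^{1,G}_{\uR/\uk}=\uI/\uI^{>1},
\]
where $\uI^{>1}$ is generated by the norms of elements of $\uI$ along maps in $\cO$ whose fibers all have at least two elements \cite{Hil17}. We regard the first as a genuine module and the second as a module. Finally, $\uHH_*(\uR/\uk)$ is the homology of the cyclic nerve $[m]\mapsto\uR^{\boxtimes_{\uk}(m+1)}$. Box products are never derived in this paper.

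\section{Smooth algebras and formal neighborhoods}\label{sec:smooth}

In this section, we show that a smooth augmented algebra is a symmetric algebra to every finite order. The main tool is a filtration in which a norm of index $d$ counts as a $d$-fold product.

\subsection{Smoothness}

\begin{definition}
A $\uk$-algebra $\uR$ is \emph{smooth} if it is finitely presented and, for each $\uk$-algebra $\uS$ and each ideal $\uN\subseteq\uS$ with $\uN^2=0$, every $\uk$-algebra map $\uR\to\uS/\uN$ lifts to $\uS$.
\end{definition}

By induction, lifts then exist whenever some power of $\uN$ vanishes.

\begin{example}
The algebras $\uk[x_T]$ are smooth, and smoothness is preserved by retracts, base change, and composition. If $B$ is a smooth commutative $\Z$-algebra, then the functor $\uS\mapsto\Hom(B,\uS(T))$ is corepresented by a smooth $\uk$-algebra. For $\cO=\cO^\top$, $\uk=\uA$, and $T=G/e$, this algebra is the norm $N_e^GB$.
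\end{example}

\begin{lemma}\label{lem:section}
Let $\uP=\uk[x_T]$ and $\uJ=(f)$, where $f\in\uP(U)$. Then $\uP/\uJ$ is smooth if and only if $\uP/\uJ^2\to\uP/\uJ$ has a section. Equivalently, there is $x'\in\uP(T)$ with $x'-x\in\uJ(T)$ and $f(x')\in\uJ^2(U)$.
\end{lemma}

\begin{proof}
If $\uP/\uJ$ is smooth, lift its identity map. Conversely, given $\uP/\uJ\to\uS/\uN$, choose a lift $\uP\to\uS$. It kills $\uJ^2$, so we may compose it with the section.
\end{proof}

\subsection{The norm filtration}

\begin{definition}
Let $\uI$ be an ideal of $\uS$, and let $n\ge1$. Define $\uI^{(n)}(V)$ to be the set of elements
\begin{equation}\label{eq:gen}
\tr_h\bigl(r\cdot\nm_g(a)\bigr),\qquad U\xrightarrow{g}U'\xrightarrow{h}V,\quad a\in\uI(U),\quad r\in\uS(U'),
\end{equation}
where $g\in\cO$ and every fiber of $g$ has at least $n$ elements. For $n\le0$, put $\uI^{(n)}=\uS$.
\end{definition}

The algebra $\uR[y_T]=\uR\boxtimes\uA[y_T]$ is graded by \emph{weight}: an element $\tr_h(r\cdot\nm_g\res(y))$, with $r$ in $\uR$, has weight $w$ if all fibers of $g$ have $w$ elements. The parts of weights zero and one are $\uR$ and $\uR\{T\}$.

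\begin{lemma}\label{lem:filtration}\
\begin{enumerate}[(a)]
\item Each $\uI^{(n)}$ is an ideal, $\uI^{(1)}=\uI$, $\uI^{(2)}=\uI^{>1}$, and $\uI^{(m)}\uI^{(n)}\subseteq\uI^{(m+n)}$. If all fibers of $f\in\cO$ have at least $d$ elements, then $\nm_f(\uI^{(n)})\subseteq\uI^{(dn)}$.
\item We have $\uI^{(n|G|)}\subseteq\uI^n\subseteq\uI^{(n)}$.
\item Modulo $\uI^{(n+1)}$, the element \eqref{eq:gen} depends only on $r$ modulo $\uI$ and on $a$ modulo $\uI^{(2)}$.
\item In $\uR[y_T]$, the ideal $\uI^{(n)}$ is the sum of the parts of weight at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking disjoint unions shows that $\uI^{(n)}(V)$ is closed under sums. The pullback formulas and Frobenius reciprocity show that $\uI^{(n)}$ is a submodule. They also give the statement on products, since fiber sizes add when two norms are multiplied. By the exponential formula,
\begin{equation}\label{eq:exp}
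\nm_f\tr_h(r\cdot\nm_g(a))=\tr_{h'}\bigl(\nm_{f'}\res(r)\cdot\nm_{f'g'}\res(a)\bigr),
\end{equation}
where $f'$ and $g'$ are pullbacks of $f$ and $g$. The fibers of $f'g'$ have at least $dn$ elements. The remaining assertions follow.

(b) The second inclusion follows from (a). If the fibers of $g$ have at least $n|G|$ elements, then at least $n$ orbits of $U$ lie over each orbit of $U'$. So on each orbit of $U'$, the element $\nm_g(a)$ is a product of at least $n$ elements of $\uI$.

(c) The claim about $r$ follows from (a). Let $b\in\uI^{(2)}(U)$. The exponential formula writes $\nm_g(a+b)$ as a transfer from the $G$-set of pairs $(u',Z)$ with $Z\subseteq g^{-1}(u')$. The element transferred is the norm of $b$ over $Z$ times the norm of $a$ over the complement of $Z$. The pairs with $Z$ empty contribute $\nm_g(a)$. An orbit with $|Z|=s\geq1$ contributes an element of $\uI^{(2s)}\uI^{(n-s)}\subseteq\uI^{(n+1)}$.

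(d) Elements of weight at least $n$ lie in $\uI^{(n)}$ by definition. Every element of $\uI$ has the form $\tr_h(r\cdot\nm_g\res(y))$ with $g$ surjective, so \eqref{eq:exp} gives the converse.
\end{proof}

For an augmented algebra $\uE$, write $\Cot(\uE)$ for the $\uR$-module $\uI/\uI^{(2)}$. Thus $\Cot(\uR[y_T])=\uR\{T\}$ and $\Cot(\uR\boxtimes_{\uk}\uR)=\Omega^{1,G}_{\uR/\uk}$. After a translation of its generators, a finitely presented augmented algebra has the form $\uE=\uR[y_T]/(f)$ with $f\in\uI(U)$. Every submodule of $\uI/\uI^{(2)}$ is an ideal of $\uR[y_T]/\uI^{(2)}$, so
\begin{equation}\label{eq:cot}
\Cot(\uE)=\coker\bigl(\uR\{U\}\to\uR\{T\}\bigr),
\end{equation}
where the map is given by the weight-one part of $f$. In particular, $\Cot(\uE)$ is finitely presented and commutes with base change.

\subsection{Formal neighborhoods}

\begin{proposition}\label{prop:formal}
Let $\varphi\colon\uE'\to\uE$ be a map of augmented $\uR$-algebras. If $\uE$ is smooth and $\Cot(\varphi)$ is an isomorphism, then $\varphi$ is an isomorphism modulo $\uI^{(n)}$ and modulo $\uI^n$, for every $n$.
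\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filtration}(c), $\varphi$ is surjective on each quotient $\uI^{(j)}/\uI^{(j+1)}$. So it is surjective modulo $\uI^{(n)}$.

Let $n\geq2$. The kernel of $\uE'/\uI^{(n)}\to\uE'/\uI^{(2)}$ is nilpotent, so the map $\uE\to\uE/\uI^{(2)}\cong\uE'/\uI^{(2)}$ lifts to $s\colon\uE\to\uE'/\uI^{(n)}$. This lift is augmented, and therefore kills $\uI^{(n)}$. The endomorphism $s\varphi$ of $\uE'/\uI^{(n)}$ is the identity modulo $\uI^{(2)}$. By Lemma~\ref{lem:filtration}(c) it is the identity on the associated graded object, so it is an automorphism. Hence $\varphi$ is injective modulo $\uI^{(n)}$. The statement for $\uI^n$ follows from Lemma~\ref{lem:filtration}(b).
\end{proof}

Let $\Sym_{\uR}$ be the left adjoint of the forgetful functor from $\uR$-algebras to $\uR$-modules. We augment $\Sym_{\uR}(\uQ)$ by $\uQ\to0$. If $\uQ$ is a summand of $\uR\{T\}$, then $\Sym_{\uR}(\uQ)$ is a retract of $\uR[y_T]$. It is then smooth, and $\Cot(\Sym_{\uR}(\uQ))=\uQ$.

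\begin{lemma}\label{lem:projective}
Let $\uE$ be a smooth augmented $\uR$-algebra that is a quotient of $\uR[y_T]$. Then $\uQ=\Cot(\uE)$ is a summand of $\uR\{T\}$, and there is a map of augmented algebras $\varphi\colon\Sym_{\uR}(\uQ)\to\uE$ such that $\Cot(\varphi)$ is the identity.
\end{lemma}

\begin{proof}
We may assume that $y$ maps into $\uI$. The surjection $\uR[y_T]/\uI^{(2)}\to\uE/\uI^{(2)}$ has square-zero kernel, so the projection from $\uE$ lifts along it. The lift kills $\uI^{(2)}$, and it splits $\uR\{T\}\to\uQ$. Thus $\uQ$ is projective. Any module section of $\uI\to\uQ$ now defines $\varphi$.
\end{proof}

\section{Loday constructions and convergence}\label{sec:convergence}

We next pass from finite orders to the algebra itself. This requires a finiteness argument, which takes different forms in the two cases of Theorem~\ref{thmA}.

\subsection{Loday constructions}
For a $\uk$-algebra $\uR$ and a finite $G$-set $X$, define $\uR\otimes X$ by
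\[
\Hom_{\uk}(\uR\otimes X,\uS)=\Hom_{\uk}(\uR,\uS(X\times-)).
\]
We apply this degreewise to simplicial $G$-sets. For $\cO=\cO^\top$ it is the Loday construction of \cite[\S\S3, 8]{LRZ25}. If $G$ acts trivially on $X$, then $\uR\otimes X$ is a box power of $\uR$. So for $S^1=\Delta^1/\partial\Delta^1$, the simplicial algebra $\uR\otimes S^1$ is the cyclic nerve.

We also need a reduced version. For an augmented $\uR$-algebra $\uS$ and a finite pointed $G$-set $X$, let
\[
\uS^{[X]}=\uR\oplus\ker\bigl(\uI(X\times-)\to\uI(*\times-)\bigr)\subseteq\uS(X\times-).
\]
This is again an augmented $\uR$-algebra. Let $\uE\mapsto\uE\wedge X$ be the left adjoint of $\uS\mapsto\uS^{[X]}$. Comparing corepresented functors gives natural isomorphisms
\begin{equation}\label{eq:loday}
\uR\otimes X\cong(\uR\boxtimes_{\uk}\uR)\wedge X,\qquad\Sym_{\uR}(\uQ)\wedge X\cong\Sym_{\uR}(\uQ\wedge X),
\end{equation}
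where $\uQ\wedge X=\uQ\boxtimes(\uA\{X\}/\uA\{*\})$. For the first, an augmented map from either side to $\uS$ is a $\uk$-algebra map $\uR\to\uS^{[X]}$ over $\uR$.

\begin{lemma}\label{lem:smash}
The functor $-\wedge X$ commutes with base change, and it preserves finite presentation and smoothness. The quotient $(\uE\wedge X)/\uI^{(n)}$ depends only on $\uE/\uI^{(n)}$, functorially.
\end{lemma}

\begin{proof}
Write $X=Y_+$. Then $\uR[y_T]\wedge X=\uR[y_{T\times Y}]$, and a left adjoint preserves presentations. This gives the claims on base change and finite presentation. The functor $(-)^{[X]}$ preserves surjections with square-zero kernel. So if $\uE$ is smooth, then $\uE\wedge X$ has the lifting property among augmented algebras, which suffices by Lemma~\ref{lem:section}. Finally, $X\times g$ has the same fibers as $g$. So if $\uI^{(n)}$ vanishes in $\uS$, then it vanishes in $\uS^{[X]}$, and the last claim follows by adjunction.
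\end{proof}

A map of simplicial algebras is a \emph{weak equivalence} if it is an isomorphism on the homotopy Mackey functors $\upi_*$. The rest of this section proves the following theorem.

\begin{theorem}\label{thm:convergence}
Let $\varphi\colon\uE'\to\uE$ be a map of augmented $\uR$-algebras such that $\uE$ is smooth and $\Cot(\varphi)$ is an isomorphism. Assume that either
\begin{enumerate}[(a)]
\item $\cO=\cO^\top$ and $\uE'$ is finitely presented; or
\item $\uR$ is smooth over $\uA$ and $\uE'$ is smooth over $\uR$.
\end{enumerate}
Then $\varphi\wedge X$ is a weak equivalence for every degreewise finite simplicial $G$-set $X$ with one vertex.
\end{theorem}

By Proposition~\ref{prop:formal} and Lemma~\ref{lem:smash}, $\varphi\wedge X$ is an isomorphism modulo each $\uI^{(n)}$, and hence modulo each $\uI^n$. It remains to show that these ideals become highly connected. The following lemma adapts a standard finiteness argument from Andr\'e--Quillen theory to Rees algebras. Gradings are again called weights.

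\begin{lemma}\label{lem:rees}
Let $\cR$ be a simplicial $\Z$-graded commutative ring such that $\cR_0$ vanishes in positive weights. Let $\cM$ be a simplicial graded $\cR$-module such that each $\cM_m$ is a Noetherian $\cR_m$-module. Then each $\pi_m\cM$ vanishes in all sufficiently large weights.
\end{lemma}

\begin{proof}
The $m$-simplices whose faces all vanish form a graded submodule $Z\subseteq\cM_m$, which surjects onto $\pi_m\cM$. Choose finitely many homogeneous generators of $Z$. An element of $Z$ of larger weight than all of them is a sum of products $rz$, with $z\in Z$ and $r\in\cR_m$ homogeneous of positive weight.

Regard $r$ as a map from $\Delta^m$ to the part of $\cR$ of that weight. This part has no nonzero vertices, so contracting $\Delta^m$ to its last vertex gives a homotopy from $r$ to $0$. Multiplying by $z\colon(\Delta^m,\partial\Delta^m)\to(\cM,0)$ gives a nullhomotopy of $rz$ relative to the boundary.
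\end{proof}

\subsection{Complete Tambara functors}
Here the norms supply the required finiteness. The next lemma appears in \cite{SSW25,Sun25} under restrictions on $T$ or $G$, so we include a proof.

\begin{lemma}\label{lem:noeth}
If $\cO=\cO^\top$, then each ring $\uA[x_T](G/H)$ is Noetherian.
\end{lemma}

\begin{proof}
Put $\uP=\uA[x_T]$. Let $g\colon G/K\to G/H$ be the projection, $d=[H:K]$, and $a\in\uP(G/K)$. Define $e_i\in\uP(G/H)$ by taking the norm of $a$ over each $i$-element subset of a fiber of $g$, and transferring from the $G$-set of such subsets. The pullback of $g$ along itself is the disjoint union of the identity and a map with fibers of size $d-1$. Therefore $\res_g(e_i)=ae'_{i-1}+e'_i$, where the $e'_i$ are formed in the same way from the second map, and $e'_{-1}=e'_d=0$. Telescoping gives
\[
\sum_{i=0}^d(-1)^i\res_g(e_i)\,a^{d-i}=0,\qquad e_0=1 .
\]
Apply this to the finitely many polynomial generators of the rings $\Phi^{K_j}\uP$, and let $B\subseteq\uP(G/H)$ be the subring generated by the resulting $e_i$. Each $\Phi^{K_j}\uP$ is a finite $B$-module. The maps \eqref{eq:theta} are $B$-linear by Frobenius reciprocity. So $\uP(G/H)$ is finite over the finitely generated ring $B$.
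\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(a)]
Suppose first that $\uR$ is finitely generated over $\uA$. Let $\uC$ be either $\uE\wedge X$ or $\uE'\wedge X$. Fix $H\le G$, and consider the simplicial graded ring
\[
\cR=\bigoplus_{n\in\Z}\uI^{(n)}(G/H).
\]
Since $\uC_0=\uR$, the ring $\cR_0$ vanishes in positive weights.

For each $m$, choose a surjection $\uA[x_T,y_{T'}]\to\uC_m$ such that $x$ maps to a generator of $\uR$ and $y$ maps into $\uI$. Then $(y)^{(n)}$ maps onto $\uI^{(n)}$. By Lemma~\ref{lem:filtration}(d), the ring $\bigoplus_{n\in\Z}(y)^{(n)}(G/H)$ is a polynomial ring over $\uA[x_T,y_{T'}](G/H)$ on one variable of weight $-1$. So its quotient $\cR_m$ is Noetherian by Lemma~\ref{lem:noeth}.

Lemma~\ref{lem:rees}, with $\cM=\cR$, now shows that $\upi_m\uI^{(n)}=0$ for fixed $m$ and large $n$. Hence $\upi_m\uC\cong\upi_m(\uC/\uI^{(n)})$ for large $n$, for both choices of $\uC$. As $\varphi\wedge X$ is an isomorphism modulo $\uI^{(n)}$, it is a weak equivalence.

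In general, $\uR$ is the filtered union of its finitely generated $\uA$-subalgebras $\uR_i$. Consider presentations of $\uE'$ and $\uE$, the map $\varphi$, and an element $x'$ as in Lemma~\ref{lem:section} for $\uE$. These data consist of finitely many elements satisfying finitely many equations. So for large $i$, the map $\varphi$ is the base change of a map $\varphi_i\colon\uE'_i\to\uE_i$ of finitely presented augmented $\uR_i$-algebras with $\uE_i$ smooth, compatibly in $i$. By \eqref{eq:cot}, $\Cot(\varphi_i)$ is a map of finitely presented modules that becomes invertible over $\uR$. It is therefore invertible for large $i$. Then $\varphi\wedge X=\colim_i(\varphi_i\wedge X)$ is a filtered colimit of weak equivalences.
\end{proof}

\subsection{Incomplete Tambara functors}
Lemma~\ref{lem:noeth} fails for general $\cO$, but the geometric fixed points of a finitely generated algebra are still finitely generated rings. We show that a smooth $\uA$-algebra is built from their coinvariants. We will use Noether's theorem: if a finite group $W$ acts on a finitely generated ring $\cS$, then $\cS^W$ is finitely generated and $\cS$ is a finite $\cS^W$-module.

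\begin{proposition}\label{prop:theta}
If $\uS$ is a smooth $\uA$-algebra, then all the maps $\theta_j$ in \eqref{eq:theta} are isomorphisms for $\uS$.
\end{proposition}

\begin{proof}
Write $\uS=\uP/\uJ$, with $\uP=\uA[x_T]$ and $\uJ=(f)$ for some $f\in\uP(U)$. For an index $j$, put $K=K_j$ and $W=W_H(K_j)$. The first two steps establish an Artin--Rees property for $\uJ$.

\emph{Step 1.} Let $\cK_n$ be the kernel of $(\Phi^K\uJ^n)_W\to(\Phi^K\uP)_W$. We claim that for each $n$, the map $\cK_N\to\cK_n$ is zero for large $N$.

The ideal $\uJ$ is the image of the augmentation ideal under the map $\uP[w_U]\to\uP$ given by $w\mapsto f$. The ring $\Phi^K(\uP[w_U])$ is Noetherian, so $\Phi^K\uJ$ is a finite $\Phi^K\uP$-module. The graded ring $\cS=\bigoplus_{n\ge0}\Phi^K(\uJ^n)$ is generated over $\Phi^K\uP$ by $\Phi^K\uJ$, so it is finitely generated. By Noether's theorem, the $\cS^W$-submodule $\bigoplus_n\cK_n$ of $\cS_W$ is generated in weights at most some $c$.

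If $N\geq n+c$, then $\cK_N$ is spanned by products $\rho\kappa$, where $\rho\in\cS^W$ has weight at least $n$ and $\kappa$ lies in some $\cK_i$. The image of $\rho\kappa$ in $(\Phi^K\uJ^n)_W$ is the product of the images of $\rho$ and $\kappa$ under the pairing
\[
(\Phi^K\uJ^n)^W\otimes(\Phi^K\uP)_W\to(\Phi^K\uJ^n)_W .
\]
The second factor is zero, which proves the claim.

\emph{Step 2.} We claim that for each $j$ and $n$, and all large $N$,
\begin{equation}\label{eq:AR}
\uJ^N(G/H)\cap F_j\uP\subseteq F_j\uJ^n .
\end{equation}
This is clear for $j=r$. By descending induction, it suffices to show that $F_j\uJ^N\cap F_{j-1}\uP\subseteq F_{j-1}\uJ^n$ for large $N$. Write an element of the left side as $\tr_K^H(v)+u$, with $v\in\uJ^N(G/K)$ and $u\in F_{j-1}\uJ^N$. Since $\theta_j$ is injective for $\uP$, the class of $v$ lies in $\cK_N$. By Step 1 this class vanishes in $(\Phi^K\uJ^n)_W$ when $N$ is large. Hence $\tr_K^H(v)\in F_{j-1}\uJ^n$, as required.

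\emph{Step 3.} Let $z\in(\Phi^K\uS)_W$ satisfy $\theta_j(z)=0$. Choose $N$ as in \eqref{eq:AR} for $n=1$. By smoothness there is a section $s\colon\uS\to\uP/\uJ^N$. Let $v\in\uP(G/K)$ represent $s(z)$. Naturality gives $\theta_j(s(z))=0$, so $\tr_K^H(v)\in F_{j-1}\uP+\uJ^N(G/H)$. By \eqref{eq:AR}, there is $v'\in\uJ(G/K)$ with $\tr_K^H(v-v')\in F_{j-1}\uP$. Thus $v$ and $v'$ have the same class in $(\Phi^K\uP)_W$. The images of these classes in $(\Phi^K\uS)_W$ are $z$ and $0$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(b)]
Let $\uC$ be either $\uE\wedge X$ or $\uE'\wedge X$. Each $\uC_m$ is smooth over $\uR$, and hence over $\uA$. By Proposition~\ref{prop:theta}, $\uC(G/H)$ has a natural finite filtration with quotients $(\Phi^K\uC)_W$, where $K=K_j$ and $W=W_H(K_j)$. It suffices to show that $\varphi$ induces a weak equivalence on each of these.

Let $\mathfrak a\subseteq\Phi^K\uC$ be the image of $\uI$, so that $\Phi^K\uC/\mathfrak a^n=\Phi^K(\uC/\uI^n)$. There are short exact sequences
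\[
0\to\cM^n\to(\Phi^K\uC)_W\to\bigl(\Phi^K(\uC/\uI^n)\bigr)_W\to0,
\]
where $\cM^n$ is the image of $\mathfrak a^n$. The map $\varphi$ induces an isomorphism on the right-hand terms.

The Rees ring $\cS=\bigoplus_{n\ge0}\mathfrak a^n$ is finitely generated in each simplicial degree, and $\cS_0$ is concentrated in weight zero. The $\cS^W$-module $\bigoplus_n\cM^n$ is a quotient of $\cS$, so it is degreewise Noetherian by Noether's theorem. Lemma~\ref{lem:rees} gives $\pi_m\cM^n=0$ for fixed $m$ and large $n$, for both choices of $\uC$. The long exact sequences finish the proof.
\end{proof}

\section{The Hochschild--Kostant--Rosenberg theorem}\label{sec:HKR}

We now apply Theorem~\ref{thm:convergence} to the diagonal of a smooth algebra. We begin with the chain-level statement, and then construct the exterior algebra that describes its homology.

\subsection{Genuine differentials}

\begin{theorem}\label{thm:chain}
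Let $\uk\to\uR$ satisfy the hypotheses of Theorem~\ref{thmA}, and let $X$ be a degreewise finite simplicial $G$-set with one vertex. Then $\Omega^{1,G}_{\uR/\uk}$ is finitely generated and projective. Each module section of $\uI\to\Omega^{1,G}_{\uR/\uk}$ induces a weak equivalence of simplicial augmented $\uR$-algebras
\[
\Sym_{\uR}\bigl(\Omega^{1,G}_{\uR/\uk}\wedge X\bigr)\longrightarrow\uR\otimes X .
\]
On the quotients $\uI^{(n)}/\uI^{(n+1)}$, this map is an isomorphism that does not depend on the section.
\end{theorem}

\begin{proof}
The augmented $\uR$-algebra $\uE=\uR\boxtimes_{\uk}\uR$ is smooth by base change. In case (b) of Theorem~\ref{thmA}, $\uR$ is smooth over $\uA$ by composition. Apply Theorem~\ref{thm:convergence} to the map $\varphi$ of Lemma~\ref{lem:projective}, and use \eqref{eq:loday}. We have seen that $\varphi\wedge X$ is an isomorphism modulo every $\uI^{(n)}$. Two sections give maps that agree modulo $\uI^{(2)}$ by Lemma~\ref{lem:smash}, and hence on all the graded quotients by Lemma~\ref{lem:filtration}(c).
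\end{proof}

The next corollary applies in particular to finitely presented maps that are formally \'etale in Hill's sense \cite{Hil17,Wis25}. For finitely presented algebras, it removes the flatness and separability hypotheses from the vanishing theorem of \cite[\S4]{Ric26}.

\begin{corollary}\label{cor:etale}
Let $\uk\to\uR$ be a finitely presented map of complete Tambara functors with $\Omega^{1,G}_{\uR/\uk}=0$. Then $\uR\otimes X\to\uR$ is a weak equivalence for every $X$ as above. In particular, $\uHH_n(\uR/\uk)=0$ for $n>0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:convergence}(a) to the multiplication $\uR\boxtimes_{\uk}\uR\to\uR$.
\end{proof}

\subsection{Exterior algebras of genuine modules}
For an ordinary commutative ring $R$, the bar construction on $R[y_1,\dots,y_d]$ has homology $\Lambda^*_R(R^d)$. We take this as the model for our definition.

For an augmented algebra $\uE$, the simplicial algebra $\uE\wedge S^1$ is the bar construction. Its normalized complex begins
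\[
\cdots\to\uI\boxtimes_{\uR}\uI\to\uI\xrightarrow{0}\uR,
\]
where the map into $\uI$ is multiplication up to sign. Thus $\upi_1(\uE\wedge S^1)=\uI/\uI^2$.

\begin{lemma}\label{lem:homotopy}
If two augmented maps $\uR[y_T]\to\uE$ agree modulo $\uI^2$, then they induce the same map $\upi_*(\uR[y_T]\wedge S^1)\to\upi_*(\uE\wedge S^1)$.
\end{lemma}

\begin{proof}
Let $Z$ be a degreewise finite pointed simplicial set, and let $\uC$ be a simplicial augmented algebra. By adjunction, maps $\uR[y_T]\wedge Z\to\uC$ correspond to pointed maps from $Z$ to the simplicial abelian group $\uI(T)$ of $\uC$. For $\uC=\uE\wedge S^1$, the two given maps correspond to loops with the same class in $(\uI/\uI^2)(T)$. A pointed homotopy between these loops gives a map $\uR[y_T]\wedge(S^1\wedge\Delta^1_+)\to\uC$. The two inclusions $S^1\to S^1\wedge\Delta^1_+$ are simplicially homotopic, and a functor applied degreewise preserves simplicial homotopies.
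\end{proof}

Every map $\uR\{y_T^\gen\}\to\uR\{y_{T'}^\gen\}$ of free genuine modules lifts to an augmented map $\uR[y_T]\to\uR[y_{T'}]$. By the lemma, $\upi_*(\uR[y_T]\wedge S^1)$ is therefore a functor of $\uR\{y_T^\gen\}$.

\begin{definition}\label{def:Lambda}
The \emph{exterior algebra} of a genuine $\uR$-module $\uM$ is
\[
\Lambda^*_{\uR}\uM=\colim_{\uR\{y_T^\gen\}\to\uM}\upi_*\bigl(\uR[y_T]\wedge S^1\bigr),
\]
where the colimit runs over the finitely generated free genuine modules mapping to $\uM$.
\end{definition}

The category over which the colimit is taken has finite coproducts, so it is sifted. Hence $\Lambda^*_{\uR}\uM$ is a graded-commutative algebra in $\uR$-modules, with $\Lambda^0_{\uR}\uM=\uR$ and $\Lambda^1_{\uR}\uM=\uM$. For the trivial group it is the ordinary exterior algebra, because that functor preserves sifted colimits.

\begin{remark}
By the proof of Lemma~\ref{lem:homotopy} and the Yoneda lemma, the elements of $(\Lambda^n_{\uR}\uR\{y_T^\gen\})(V)$ are exactly the natural operations $\upi_1\uI(T)\to\upi_n\uC(V)$ on simplicial augmented $\uR$-algebras $\uC$. This is the sense in which $\Lambda^*_{\uR}\uM$ is freely generated by $\uM$.
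\end{remark}

\begin{construction}
Let $\uE$ be an augmented algebra. Each map $\uR\{y_T^\gen\}\to\uI/\uI^2$ lifts to an augmented map $\uR[y_T]\to\uE$. By Lemma~\ref{lem:homotopy}, the induced maps on homotopy are independent of the lifts, and they assemble to a natural map of graded algebras
\[
\varepsilon_{\uE}\colon\Lambda^*_{\uR}(\uI/\uI^2)\longrightarrow\upi_*(\uE\wedge S^1).
\]
For $\uE=\uR\boxtimes_{\uk}\uR$, this is the \emph{HKR map} $\Lambda^*_{\uR}\Omega^1_{\uR/\uk}\to\uHH_*(\uR/\uk)$. In degree one it is the isomorphism of \cite[\S4]{MQS24a}.
\end{construction}

\begin{theorem}\label{thm:HKR}
Under the hypotheses of Theorem~\ref{thmA}, the HKR map is an isomorphism.
\end{theorem}

\begin{proof}
For $\uE=\uR[y_T]$, the colimit in Definition~\ref{def:Lambda} has a terminal term, and $\varepsilon_{\uE}$ is an isomorphism. By naturality the same holds for retracts of $\uR[y_T]$, and in particular for $\Sym_{\uR}(\Omega^{1,G}_{\uR/\uk})$. The map $\varphi\colon\Sym_{\uR}(\Omega^{1,G}_{\uR/\uk})\to\uR\boxtimes_{\uk}\uR$ of Lemma~\ref{lem:projective} induces an isomorphism of genuine modules on $\uI/\uI^2$, by Proposition~\ref{prop:formal}. It induces an isomorphism on $\upi_*(-\wedge S^1)$ by Theorem~\ref{thm:chain}. Naturality of $\varepsilon$ completes the proof.
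\end{proof}

\section{Computations with tori}\label{sec:free}

To compute exterior algebras, we change coordinates. Putting $z=y+1$ identifies $\uR[y_T]$ with $\uR[z_T]$, augmented by $z\mapsto1$. In degree $m$, the bar construction $\uR[z_T]\wedge S^1$ is free on $m$ copies of $T$, and its monomials at level $G/K$ form the monoid $M_K^m$. The faces and degeneracies send each variable to a variable or to $1$. They therefore act on monomials as in the nerve $BM_K$ of the monoid $M_K$. Since $|B\N|\simeq\T$, there is a $W_G(K)$-homotopy equivalence
\begin{equation}\label{eq:torus}
|BM_K|=|B\N|^{\Gamma_K}\simeq\T^{\Gamma_K},
\end{equation}
where the Weyl group permutes the coordinates.

\begin{theorem}\label{thm:free}
Let $T$ be a finite $G$-set.
\begin{enumerate}[(a)]
\item The Hochschild homology of $\uA[x_T]$ is given by the formula in Theorem~\ref{thmC}.
\item Suppose that $\uk$ is smooth over $\uA$ and that $\uR$ is a smooth $\uk$-algebra that is a quotient of $\uk[x_T]$. Then $\uHH_n(\uR/\uk)=0$ for $n>\max_K|\Gamma_K(T)|$.
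\item Suppose that $\cO=\cO^\top$, that $\uR$ is smooth over $\uk$, and that $\Omega^{1,G}_{\uR/\uk}\cong\uR\{T\}$ with $T$ a free $G$-set. Then $\uHH_*(\uR/\uk)$ is the Mackey functor-valued Bredon homology $\underline H_*(\T^T;\uR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\uR=\uA[x_T]$ we have $\uR\boxtimes\uR=\uR[z_T]$, with $z=1\otimes x-x\otimes1+1$. By \eqref{eq:loday} and \eqref{eq:free}, level $G/H$ of the cyclic nerve is the simplicial abelian group
\[
\bigoplus_{(K)}\Z\bigl[(M_K\times BM_K)/W_H(K)\bigr].
\]
Decompose $M_K$ into orbits and apply \eqref{eq:torus}.

(b) By Lemma~\ref{lem:projective} and Theorem~\ref{thm:chain}, $\uHH_*(\uR/\uk)$ is a retract of $\upi_*(\uR[z_T]\wedge S^1)$. By Proposition~\ref{prop:theta}, level $G/H$ of this bar construction has a finite filtration with quotients $(\Phi^K\uR\otimes\Z[BM_K])_W$, where $W=W_H(K)$. Such a quotient computes the Bredon homology of the $W$-space $|BM_K|$ with coefficients in $W/W'\mapsto(\Phi^K\uR)_{W'}$. By \eqref{eq:torus}, this homology vanishes above degree $|\Gamma_K|$.

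(c) A $K$-set over the free $G$-set $T$ is determined by the cardinalities of its fibers, so $M_K=(\N^T)^K$, compatibly with restrictions. Hence $\uA[z_T]$ is the free Mackey functor on the $G$-set $\N^T$. It follows that $\uR[z_T]\wedge S^1=\uR\{B(\N^T)\}$, which computes the Bredon homology of $|B\N|^T\simeq\T^T$. Now apply Theorem~\ref{thm:chain}.
\end{proof}

\begin{example}
Let $B$ be a smooth commutative $\Z$-algebra whose module of differentials is free of rank $d$, and let $\uR=N_e^GB$. Genuine derivations from $\uR$ to a module $\uM$ correspond to derivations $B\to\uM(G/e)$. So $\Omega^{1,G}_{\uR/\uA}$ is free on $d$ underlying generators \cite{Hil17}, and
\[
\uHH_*(N_e^GB/\uA)\cong\underline H_*\bigl(\mathrm{Map}(G,\T^d);N_e^GB\bigr).
\]
\end{example}

\begin{example}
Let $G=C_p$ with $p$ odd, $\cO=\cO^\top$, and $T=G/e$. Since $\uA[y_T]$ is a free Mackey functor, $\Lambda^*_{\uA}\uA\{y_T^\gen\}=\uTor_*^{\uA[y_T]}(\uA,\uA)$. The bar construction splits according to the orbits of multidegrees in the variables $y$. Its summand of multidegree $(1,\dots,1)$ computes the reduced Bredon homology of $(S^1)^{\wedge p}=S^\rho$, where $\rho$ is the regular representation. At the top level this is
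\[
\widetilde H_*(S^1)\oplus\widetilde H_*(S^\rho/C_p).
\]
The space $S^\rho/C_p$ is the double suspension of a lens space of dimension $p-2$. So we find $\Z$ in degrees $1$ and $p$, and $\Z/p$ in the odd degrees from $3$ to $p-2$. The class in degree $p$ is the one interpreted as the norm of a one-form in \cite[\S4]{MQS24a}. The torsion occurs only for $p\geq5$. It should be added to the answer stated in \cite[Theorem 5.3]{MQS24a}, in the version available to us.
\end{example}

\section{A counterexample for Green functors}\label{sec:counter}

Finally, we show that case (a) of Theorem~\ref{thmA} and Corollary~\ref{cor:etale} both fail without norms. Let $G=C_p\times C_p$ and $\cO=\cO^\bot$, and choose distinct subgroups $K_1,K_2,K_3$ of order $p$.

\begin{construction}
Let $\uR$ be the $\uF_p$-algebra with generators $z_i\in\uR(G/K_i)$ for $i=1,2,3$, and relations
\[
gz_i=z_i\quad(g\in G),\qquad z_i^p=z_i,\qquad\sum_{i=1}^3\res_e^{K_i}(z_i)=0 .
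\]
\end{construction}

\begin{theorem}\label{thm:counter}
The Green functor $\uR$ is smooth over $\uF_p$ and $\Omega^1_{\uR/\uF_p}=0$, but $\uHH_3(\uR/\uF_p)(G/G)\ne0$.
\end{theorem}

\begin{proof}
In a commutative $\F_p$-algebra, roots of $z^p-z$ lift uniquely along square-zero extensions, and a sum of roots is a root. The unique lifts of the $z_i$ therefore satisfy all of the relations. So maps out of $\uR$ lift uniquely along square-zero extensions. In particular $\uR$ is smooth. The two maps $\uR\to(\uR\boxtimes_{\uF_p}\uR)/\uI^2$ agree, so $\Omega^1_{\uR/\uF_p}=0$.

Forgetting transfers takes $\uF_p$-modules to coefficient systems of $\F_p$-vector spaces. This functor has the left adjoint
\[
L(\cC)=\int^{G/K}\cC(G/K)\otimes\uF_p\{G/K\}.
\]
It takes levelwise tensor products to box products over $\uF_p$, as one checks on representables. It therefore also gives the left adjoint on commutative algebras. Hence $\uR=L(\cC)$, where $\cC$ has trivial Weyl actions and
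\[
\cC(G/K_i)=\F_p[z_i]/(z_i^p-z_i),\qquad\cC(G/e)=\F_p[z_1,z_2,z_3]/(z_i^p-z_i,\ z_1+z_2+z_3),
\]
with value $\F_p$ at all other levels. The cyclic nerve of $\uR$ is $L(\cC\otimes S^1)$, where the cyclic nerve of $\cC$ is formed levelwise.

All transfers from proper subgroups vanish in $\uF_p$. So for a coefficient system $\mathcal D$ with trivial Weyl actions, the coend becomes
\[
L(\mathcal D)(G/G)=\bigoplus_{K\le G}\Bigl(\mathcal D(G/K)\Big/\sum_{K'>K}\res^{K'}_K\mathcal D(G/K')\Bigr).
\]
For $\mathcal D=\cC\otimes S^1$, the summand $K=e$ is the cokernel $Q$ of the sum of restrictions
\[
\alpha\colon\bigoplus_{i=1}^3\cC(G/K_i)\otimes S^1\longrightarrow\cC(G/e)\otimes S^1 .
\]
The source and target of $\alpha$ have homotopy only in degree zero, because the rings involved are finite products of copies of $\F_p$. Hence
\[
\pi_3Q\cong\pi_2(\operatorname{im}\alpha)\cong\pi_1(\ker\alpha).
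\]

In simplicial degree $m$, put $V=\mathrm{Map}(S^1_m,\F_p)$. An element of the source of $\alpha$ is a triple of functions $f_i\colon V\to\F_p$. It lies in the kernel exactly when
\[
f_1(a)+f_2(b)+f_3(-a-b)=0\qquad\text{for all }a,b\in V .
\]
The constants $f_i(0)$ sum to zero. After subtracting them, setting $a=0$ or $b=0$ shows that the three functions are equal to one additive function on $V$. The additive functions on $V$ form the vector space $\F_p[S^1_m]$. Thus $\ker\alpha\cong\F_p[S^1]\oplus\F_p^2$ with the second summand constant, and $\pi_3Q\cong\F_p$.
\end{proof}

\begin{remark}
Since $\Omega^1$ and its quotient $\Omega^{1,G}$ both vanish here, no definition of exterior algebra that is trivial on the zero module can give an HKR theorem for Green functors over all bases. We have not determined exactly which pairs $(G,\cO)$ satisfy the theorem over every base.
\end{remark}

\end{document}
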